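\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An optimal alternating moment condition for bi-freeness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

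\begin{abstract}
By a theorem of Charlesworth, pairs of faces are bi-free precisely when a product has zero expectation as soon as all of its maximal monochromatic $\chi$-intervals do.
We prove that for self-adjoint faces one need only test products in which three intervals are unrestricted, two have at most two letters, and all the others are single letters.
This is the unique smallest bound on the sizes of the intervals which suffices.
We also determine all sets of moment patterns which decide bi-freeness.
The reduced condition carries over to the conditional and amalgamated settings, and the original condition is shown to be valid over every unital base algebra.
\end{abstract}

\maketitle

\section{Introduction.}
Voiculescu \cite{V} defined bi-free independence by means of the left and right actions of algebras on a free product of vector spaces.
Mastnak and Nica \cite{MN} then introduced cumulants adapted to these actions, and Charlesworth, Nelson, and Skoufranis proved that the mixed ones vanish exactly for bi-free families, first over the scalars \cite{CNS1} and then with amalgamation \cite{CNS2}.
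A counterpart of the usual definition of freeness was found by Charlesworth \cite{C}.
One arranges the letters of a product in their $\chi$-order and cuts them into maximal intervals coming from a single pair of faces; the family is bi-free if and only if the product is centred whenever all these intervals are.
He called this property \emph{vaccine}, and gave versions for conditional bi-freeness and for amalgamation over a Banach algebra.

Moment conditions have since been found for free-Boolean independence \cite{L,LZ}, and Liu and Zheng \cite{LZh} have recently extended vaccine to bi-$\varepsilon$-independence and its conditional form.
Vaccine nevertheless asks for much more than its free model.
Freeness is tested on products of individually centred letters, whereas vaccine involves any number of long intervals, interleaved in every possible way.
An observation of Zhong, recorded in \cite[Section 3.1]{C}, is that commutation relations on the free product space allow all but one of the intervals to be collapsed to single letters.
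Those relations are not available in a family which is not yet known to be bi-free.

Here we determine how much of vaccine is needed when the faces are $*$-algebras.
Positivity of the state allows the missing commutation relations to be recovered from a small class of moments.
The outcome (Theorem~\ref{thm:five}) is that it suffices to test products whose interval sizes, in decreasing order, are bounded by
\[(\infty,\infty,\infty,2,2,1,1,1,\ldots).\]
The same is true in the conditional and amalgamated settings, under a Cauchy--Schwarz hypothesis which takes the place of positivity.
Without any such hypothesis, we show that full vaccine characterises (conditional) bi-freeness over an arbitrary unital algebra, which removes the Banach assumption of \cite{C} (Theorem~\ref{thm:amalg}).

We then show that the scalar result cannot be improved.
A bound on interval sizes suffices if and only if it dominates the one above (Theorem~\ref{thm:sizes}).
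We also describe all sets of patterns on which agreement with the bi-free moments forces bi-freeness: for each index, the set must account for one of four explicit classes (Theorem~\ref{thm:class}).
Both statements come from conjugating the left faces of a bi-free family by a diagonal symmetry which is trivial near the vacuum.
The number of non-singleton intervals required falls from five to three if the two faces of each pair commute, and to one if all left faces commute with all right faces.
For faces which are not self-adjoint, no finite number is enough.

Three sections follow.
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:reduced} establishes the reduced conditions, and Section~\ref{sec:optimal} constructs the counterexamples and completes the classification.

\section{Preliminaries.}
\label{sec:prelim}
Let $\A$ be a unital $*$-algebra with a state $\varphi$, let $\I$ be a set of at least two \emph{colours}, and let $((\A_\ell^{(\iota)},\A_r^{(\iota)}))_{\iota\in\I}$ be a family of pairs of unital subalgebras, the left and right \emph{faces}.
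The family is \emph{self-adjoint} if every face is closed under the involution.
Write $\cU$ for the unital free product of all the faces, $\cU_\iota$ for the subalgebra generated by the two faces of colour $\iota$, and $\varphi$ also for the induced functional on $\cU$.
For a self-adjoint family, $\cU$ is a $*$-algebra and $\varphi$ is a state on it.

A \emph{letter} is an element of a specified face, and its \emph{type} $\ell_\iota$ or $r_\iota$ records that face.
A \emph{word} $z=z_1\cdots z_n$ is a sequence of letters, which we also regard as an element of $\cU$, and its \emph{pattern} is the sequence of their types.
A pattern \emph{contains} each of its subsequences, consecutive or not.
It is \emph{reduced} if neighbouring types are distinct.

The $\chi$-order on $\{1,\ldots,n\}$ lists the positions of the left letters increasingly, followed by those of the right letters decreasingly.
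By the \emph{intervals} of a word or pattern we always mean the maximal monochromatic intervals for this order.
An interval is \emph{inner} if it is neither the first nor the last, and \emph{compound} if it has at least two elements.
It is \emph{left}, \emph{right}, or \emph{two-sided} according to the letters in it.
At most one interval is two-sided, and such an interval contains $n$.
Let $z_J$ be the product of the letters in $J$, taken in their original order.
We call $J$ \emph{centred} if $\varphi(z_J)=0$, and call a non-empty word \emph{$\chi$-centred} if all its intervals are centred.
Multiplying together neighbouring letters of the same type changes neither $z$ nor any $z_J$, so we may always pass to a reduced pattern.

A \emph{model} consists of vector spaces $\X_\iota=\C\xi\oplus\mathring\X_\iota$ with unital representations of $\cU_\iota$ such that $u\xi\in\varphi(u)\xi+\mathring\X_\iota$ for $u\in\cU_\iota$.
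Form the free product
\[\X=\C\xi\oplus\bigoplus_{m\geq1}\ \bigoplus_{\iota_1\neq\cdots\neq\iota_m}\mathring\X_{\iota_1}\otimes\cdots\otimes\mathring\X_{\iota_m}.\]
Let $\X(\ell,\iota)$ be spanned by $\xi$ and the tensors whose first colour is not $\iota$, and define $\X(r,\iota)$ likewise using the last colour.
Erasing factors $\xi$ identifies $\X$ with $\X_\iota\otimes\X(\ell,\iota)$ and with $\X(r,\iota)\otimes\X_\iota$.
Left letters of colour $\iota$ act on the factor $\X_\iota$ of the former, and right letters on that of the latter.
This defines a representation $\pi$ of $\cU$, and we let $\varphi_0(u)$ be the coefficient of $\xi$ in $\pi(u)\xi$.
The functional $\varphi_0$ is independent of the model \cite[Proposition 2.9]{V}, and the family is \emph{bi-free} if $\varphi=\varphi_0$.
A left and a right letter commute under $\pi$ if their colours differ, or if both have colour $\iota$ and they commute on $\X_\iota$ \cite[1.5 and 1.9]{V}.

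Unless another is specified, we use the model $\X_\iota=\A$, $\xi=1$, $\mathring\X_\iota=\ker\varphi$, with both faces acting by left multiplication.
For a self-adjoint family, $\pi$ is then a $*$-representation for the positive semi-definite form which $\varphi$ induces on $\X$, so $\varphi_0$ is a state.
Our starting point is the following result.

\begin{thm}[{\cite[Theorem 7]{C}}]
\label{thm:vaccine}
A family of pairs of faces is bi-free if and only if $\varphi(z)=0$ for every $\chi$-centred word $z$.
\end{thm}

\section{A reduced form of vaccine.}
\label{sec:reduced}
\begin{defn}
Let $\cS$ be a set of patterns.
A family has \emph{vaccine on $\cS$} if $\varphi(z)=0$ for every $\chi$-centred word $z$ with pattern in $\cS$.
We call $\cS$ a \emph{test} if every self-adjoint family indexed by $\I$ which has vaccine on $\cS$ is bi-free.
We call $\cS$ \emph{hereditary} if it is closed under passing to subsequences.
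\end{defn}

Let $\sL$ be the set of all strings of left types, $\sR$ that of all strings of right types, and $\sW_k$ that of all strings in $\ell_k$ and $r_k$.
Let $\boldsymbol\ell\subset\sL$ and $\boldsymbol r\subset\sR$ consist of the strings of length at most one.
All these sets include the empty string.
For each colour $k$, concatenation gives four hereditary classes:
\begin{equation}
\label{eq:four}
\sW_k\,\sL\sR\sL\sR\,\sW_k,\qquad
\sW_k\,\sR\sL\sR\sL\,\sW_k,\qquad
\sW_k\,\sR\sL\boldsymbol r\sL\sR\,\sW_k,\qquad
\sW_k\,\sL\sR\boldsymbol\ell\sR\sL\,\sW_k.
\end{equation}

\begin{exam}
The pattern $(\ell_1r_1\ell_1r_1)(\ell_2\ell_1)(r_2r_1)(\ell_1\ell_2)(r_1r_2)(\ell_1r_1)$ belongs to the first class with $k=1$.
In $\chi$-order its intervals are
\[\{1,3\},\ \{5\},\ \{6,9\},\ \{10\},\ \{13,14\},\ \{12\},\ \{8,11\},\ \{7\},\ \{2,4\}.\]
Lengthening the two end blocks enlarges the first, middle, and last intervals.
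The other two compound intervals arise where two strings on the same side meet.
\end{exam}

\subsection{The equivalence.}
Our first two lemmas are slight extensions of Proposition 8 and Lemma 6 of \cite{C}.

\begin{lem}
\label{lem:tensor}
Let $z$ be a word with intervals $J_1,\ldots,J_m$ in $\chi$-order, and suppose that the inner ones are centred.
Then in any model,
\[\pi(z)\xi=z_{J_1}\xi\otimes\cdots\otimes z_{J_m}\xi,\]
where factors $\xi$ at the two ends are erased.
This remains true, with both sides extended multilinearly, if each interval is filled with a linear combination of tuples of letters of the given types, provided that the combination is centred for each inner interval.
\end{lem}

\begin{proof}
We prove the general statement by induction on the length, the empty tensor being $\xi$.
By symmetry suppose that $z_1$ is a left letter, of colour $\iota$, so that $1\in J_1$.
Nothing is assumed about $J_1$, so by linearity we may take it to be filled with a single tuple.
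The vector $\eta=z_{J_2}\xi\otimes\cdots\otimes z_{J_m}\xi$ lies in $\X(\ell,\iota)$: this is clear for $m\leq2$, and holds for $m\geq3$ because $J_2$ is centred.
The inner intervals of $z_2\cdots z_n$ are among those of $z$, so $\pi(z_2\cdots z_n)\xi=z_{J_1\setminus\{1\}}\xi\otimes\eta$.
Applying $z_1$ to the first factor gives the result.
\end{proof}

In particular $\varphi_0$ vanishes on $\chi$-centred words.

\begin{lem}
\label{lem:hered}
If $\cS$ is hereditary, then vaccine on $\cS$ holds if and only if $\varphi=\varphi_0$ on all words with pattern in $\cS$.
\end{lem}

\begin{proof}
Agreement with $\varphi_0$ implies vaccine by Lemma~\ref{lem:tensor}.
For the converse, induct on the length of $z$.
For each interval $J$, subtract from each of its letters a root $\lambda_J$ of the non-constant polynomial $\lambda\mapsto\varphi(\prod_{t\in J}(z_t-\lambda))$.
The new word is $\chi$-centred, so $\varphi$ and $\varphi_0$ both vanish on it.
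It differs from $z$ by a combination of shorter words with patterns in $\cS$.
\end{proof}

Consider the left ideal
\[\N=\{u\in\cU:\pi(u)\xi=0\text{ and }\varphi(vu)=0\text{ for all }v\in\cU\},\]
on which both $\varphi$ and $\varphi_0$ vanish.
For a self-adjoint family, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:cs}
\pi(u)\xi=0\quad\text{and}\quad\varphi(u^*u)=\varphi_0(u^*u)\qquad\Longrightarrow\qquad u\in\N.
\end{equation}

Call $(\ba,\bb,w)$ an \emph{admissible triple of colour $k$} if:
\begin{itemize}
\item $w\in\cU_k$ and $\varphi(w)=0$;
\item $\ba=a_1\cdots a_m$ and $\bb=b_1\cdots b_n$ are possibly empty words in centred left letters and centred right letters, respectively; and
\item in each of $\ba$ and $\bb$, neighbouring letters have distinct colours and the last letter does not have colour $k$.
\end{itemize}
Directly from the definition of $\pi$,
\[\pi(\ba\bb w)\xi=a_1\xi\otimes\cdots\otimes a_m\xi\otimes w\xi\otimes b_n\xi\otimes\cdots\otimes b_1\xi=\pi(\bb\ba w)\xi.\]
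If $a$ is a left letter of colour $k$, then $\pi(a\bb w)\xi$ and $\pi(\bb aw)\xi$ both equal $aw\xi\otimes b_n\xi\otimes\cdots\otimes b_1\xi$, and similarly on the other side.
Thus $\pi(u)\xi=0$ when $u$ is any of
\begin{equation}
\label{eq:comm}
[\ba,\bb]w,\qquad[a,\bb]w,\qquad[\ba,b]w\qquad\qquad(a\in\A_\ell^{(k)},\ b\in\A_r^{(k)}).
\end{equation}

\begin{lem}
\label{lem:span}
Suppose that the elements \eqref{eq:comm} lie in $\N$ for every admissible triple.
Then $\cU$ is spanned by $\N$, the unit, and the products $\ba\bb w$ of admissible triples.
\end{lem}

\begin{proof}
Let $\M$ be this span; it is enough to show that $\M$ is a left ideal.
Since $[\ba,\bb]w\in\N$, replacing $\ba\bb w$ by $\bb\ba w$ does not change $\M$.
By symmetry, then, we need only multiply by a left letter $a$, which we may take to be centred.
Let $\iota$ be its colour, and write $u^\circ=u-\varphi(u)$.
The letter $a$ itself is in $\M$, by taking $w=a$.

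Let $(\ba,\bb,w)$ be admissible of colour $k$.
Then $(a\ba,\bb,w)$ is admissible except in two cases.
If $\ba$ is non-empty and $a_1$ has colour $\iota$, then
\[a\ba\bb w=(aa_1)^\circ a_2\cdots a_m\bb w+\varphi(aa_1)\,a_2\cdots a_m\bb w\in\M.\]
If $\ba$ is empty and $\iota=k$, then modulo $\N$,
\[a\bb w\equiv\bb aw=\bb(aw)^\circ+\varphi(aw)\bb.\]
The first term comes from an admissible triple.
So does $\bb$, unless it is empty, with $b_n$ in the role of $w$.
\end{proof}

\begin{lem}
\label{lem:suff}
A hereditary set $\cS$ which, for every $k\in\I$, includes at least one of the classes \eqref{eq:four} is a test.
\end{lem}

\begin{proof}
Take a self-adjoint family with vaccine on $\cS$, so that $\varphi=\varphi_0$ on words with pattern in $\cS$.
Let $(\ba,\bb,w)$ be admissible of colour $k$.
Each class in \eqref{eq:four} includes $\sL\sR\sW_k$, so $\varphi(\ba\bb w)=\varphi_0(\ba\bb w)$.
By Lemma~\ref{lem:span}, it remains to place the elements \eqref{eq:comm} in $\N$.

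For $u=[a,\bb]w$ we have
\[u^*u=w^*\bigl(\bb^*(a^*a)\bb-\bb^*a^*\bb a-a^*\bb^*a\bb+a^*\bb^*\bb a\bigr)w.\]
Count $a^*a$ as one letter, and place an $a$ next to $w$, or an $a^*$ next to $w^*$, in the end block.
All patterns then lie in $\sW_k\sR\boldsymbol\ell\sR\sW_k$, which is included in each of the four classes, so $u\in\N$ by \eqref{eq:cs}.
The element $[\ba,b]w$ is handled symmetrically.

For $u=[\ba,\bb]w$ we have
\[u^*u=w^*\bigl(\bb^*\ba^*\ba\bb-\bb^*\ba^*\bb\ba-\ba^*\bb^*\ba\bb+\ba^*\bb^*\bb\ba\bigr)w.\]
Suppose that $\cS$ includes the first or second class.
Then $\varphi$ and $\varphi_0$ agree on the two outer terms and on one of the middle terms.
The middle terms are adjoint to each other and both functionals are states, so they agree on $u^*u$, and $u\in\N$.

Suppose instead that $\cS$ includes the third class; the fourth is symmetric.
There is nothing to prove if $\bb$ is empty, so write $\bb=b_1\bb'$ and put $u=[\ba,b_1]\bb'w$.
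Then
\[[\ba,\bb]w=u+b_1[\ba,\bb']w,\]
which shows that $\pi(u)\xi=0$.
All patterns in
\[u^*u=w^*\bb'^*\bigl(b_1^*\ba^*\ba b_1-b_1^*\ba^*b_1\ba-\ba^*b_1^*\ba b_1+\ba^*(b_1^*b_1)\ba\bigr)\bb'w\]
lie in the third class, so $u\in\N$.
Induction on the length of $\bb$ now gives $[\ba,\bb]w\in\N$.
\end{proof}

\begin{thm}
\label{thm:five}
A self-adjoint family of pairs of faces is bi-free if and only if $\varphi(z)=0$ for every $\chi$-centred word $z=z_1\cdots z_n$ with the following property: apart from the first interval, the last interval, and the interval containing $n$, at most two intervals are compound, and these have two letters each.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:tensor} and~\ref{lem:suff}, it is enough to check that every reduced pattern in $\sW_k\sL\sR\sL\sR\sW_k$ has the stated property.
Let $J$ be an interval other than the three named ones.
It is not two-sided, as $n\notin J$.
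It misses the final block, which is monochromatic and consecutive in the $\chi$-order, and contains $n$ if it is non-empty.
It also misses the initial block, whose left letters lie in the first interval and whose right letters lie in the last.
So $J$ lies within the two left strings or within the two right strings.
Neighbours in a string have distinct colours.
Hence, if $J$ is compound, it consists of the last letter of one string and the first letter of the next string on the same side.
\end{proof}

By symmetry, reduced patterns in the second class of \eqref{eq:four} have the same property.
The next subsection is independent of Section~\ref{sec:optimal}.

\subsection{Conditional bi-freeness and amalgamation.}
We treat both extensions at once, in the setting of Gu and Skoufranis \cite[Section 3]{GS}.
Let $\B\subset\D$ be a unital inclusion of complex algebras.
Let $\A$ be a unital algebra with commuting unital embeddings $b\mapsto L_b$ of $\B$ and $b\mapsto R_b$ of $\B^{op}$.
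Let $E:\A\to\B$ and $F:\A\to\D$ be unital linear maps such that $\Phi=(E,F)$ satisfies
\[\Phi(L_bR_cT)=b\,\Phi(T)\,c\qquad\text{and}\qquad\Phi(TL_b)=\Phi(TR_b).\]
Left faces must now contain every $L_b$ and commute with every $R_b$, and conversely for right faces.
We still write $\cU$ for their free product over $\C$.

In a model, $\X_\iota=\B\oplus\mathring\X_\iota$ is a direct sum of $\B$-bimodules, with $\xi=1$, and carries a bimodule map $\mathfrak q:\X_\iota\to\D$ with $\mathfrak q(\xi)=1$.
Left letters act as right module maps, right letters act as left module maps, and tensor products are over $\B$.
Let $\mathfrak p:\X\to\B$ be the projection, extend $\mathfrak q$ to $\X$ by $\mathfrak q(\eta_1\otimes\cdots\otimes\eta_m)=\mathfrak q(\eta_1)\cdots\mathfrak q(\eta_m)$, and put $\Phi_0(u)=(\mathfrak p(\pi(u)\xi),\mathfrak q(\pi(u)\xi))$.
We require $\Phi_0=\Phi$ on each $\cU_\iota$.
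The family is \emph{conditionally bi-free over $(\B,\D)$} if $\Phi_0=\Phi$ on $\cU$ for some model.
When $\D=\B$ and $F=E$, this is bi-freeness with amalgamation over $\B$.

Centring now refers to $E$, and vaccine is the requirement that
\begin{equation}
\label{eq:cvac}
E(z)=0\qquad\text{and}\qquad F(z)=F(z_{J_1})\cdots F(z_{J_m})
\end{equation}
for every $\chi$-centred word $z$ with intervals $J_1,\ldots,J_m$ in $\chi$-order.
In \cite[Lemma 10]{C}, an interval is centred by first making a shorter moment invertible, and this is where the Banach hypothesis is used.
In fact that moment can be made equal to $1$.

\begin{lem}
\label{lem:centre}
For any non-empty word $z_1\cdots z_n$ and any $c\in\B$, there are $c_1,\ldots,c_n\in\B$ such that
\[E\bigl((z_1-\hat c_1)\cdots(z_n-\hat c_n)\bigr)=c,\]
where $\hat c_t$ is $L_{c_t}$ or $R_{c_t}$ according to the side of $z_t$.
\end{lem}

\begin{proof}
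By induction, choose $c_2,\ldots,c_n$ so that $T=(z_2-\hat c_2)\cdots(z_n-\hat c_n)$ has $E(T)=1$; if $n=1$, take $T=1$.
Then $E(\hat c_1T)=c_1$ on either side, and $c_1=E(z_1T)-c$ works.
\end{proof}

\begin{thm}
\label{thm:amalg}
Let $\B\subset\D$ be arbitrary unital algebras as above.
\begin{enumerate}
\item A family is conditionally bi-free over $(\B,\D)$ if and only if \eqref{eq:cvac} holds for all $\chi$-centred words.
\item Suppose that $\A$ is a $*$-algebra, that the faces are self-adjoint, and that $\Phi(T^*T)=0$ implies $\Phi(UT)=0$ for all $U\in\A$.
Then it suffices to check \eqref{eq:cvac} for the words described in Theorem~\ref{thm:five}.
\end{enumerate}
\end{thm}

The hypothesis on $\Phi$ in (2) holds if $E$ and $F$ are scalar states.
It also holds if $F=E$ and $\tau\circ E$ is positive for some functional $\tau$ on $\B$ with $(b,c)\mapsto\tau(bc)$ non-degenerate, since Cauchy--Schwarz then gives $\tau(bE(UT))=\tau(E(L_bUT))=0$ for all $b$.

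\begin{proof}
The proof of Lemma~\ref{lem:tensor} only applies left letters to the first tensor factor and right letters to the last, so it is valid over $\B$.
Hence $\Phi_0$ satisfies \eqref{eq:cvac} in every model, which proves necessity.

For sufficiency, use the model $\X_\iota=\A/\spn\{T(L_b-R_b)\}$ of \cite{CNS2,GS}.
The faces act by left multiplication, the bimodule structure comes from $L_b$ and $R_b$, and $\mathfrak p$ and $\mathfrak q$ are induced by $E$ and $F$.
In this model $\pi(L_b)$ and $\pi(R_b)$ are the bimodule actions on $\X$, whichever colour these letters are given.

We claim that \eqref{eq:cvac} on a hereditary set $\cS$ gives $\Phi=\Phi_0$ on words with pattern in $\cS$.
Induct on the length of $z$, and centre each interval by Lemma~\ref{lem:centre}.
The two maps agree on the resulting word.
Every term of its expansion other than $z$ has a letter $L_b$ or $R_b$.
Move this letter to the left, across letters of the opposite side, until it is absorbed by a letter of its own side or reaches the front.
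In the latter case it comes out of $\Phi$ and $\Phi_0$ in the same way.
Either way we are left with a shorter word with pattern in $\cS$, and the claim follows.
Taking all patterns proves (1).

For (2), let $\cS$ be the union over $k$ of the first two classes in \eqref{eq:four}, so that $\Phi=\Phi_0$ on $\cS$.
Define $\N$ and admissible triples using $\Phi$ and $E$, respectively.
Each element $u$ in \eqref{eq:comm} has $\pi(u)\xi=0$, and the expansions in Lemma~\ref{lem:suff} write $u^*u$ using patterns in $\cS$.
Thus $\Phi(u^*u)=\Phi_0(u^*u)=0$, and $u\in\N$.

Let $\M$ be spanned by $\N$, the $L_b$, and the admissible products $\ba\bb w$.
Since $L_b-R_b\in\N$, this definition is again symmetric in the two sides.
Modulo $\N$, a letter $L_b$ anywhere in a word may be recoloured or moved across right letters.
It follows that $L_b\M\subset\M$: the letter $L_b$ is absorbed by $a_1$, or by $w$ if $\ba$ is empty, and this preserves centring.
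For a left letter $a$ we have $aL_b\in\M$, as it is a centred letter plus $L_{E(aL_b)}$.
The computation in Lemma~\ref{lem:span} now applies with each scalar $\varphi(u)$ replaced by $L_{E(u)}$, and gives $\M=\cU$.
Finally, $\Phi=\Phi_0$ on $\M$.
\end{proof}

\section{Optimality of the reduced condition.}
\label{sec:optimal}
We return to scalar states, and construct families whose failure to be bi-free is visible only in complicated words.

\subsection{A twisted free product.}
Fix colours $i,j,k$, not necessarily distinct, and an integer $M\geq1$.
Let each $G_\iota$ be the free group on $x_\iota,y_\iota$.
We call this the \emph{free case}; we will also need the \emph{abelian case}, where each $G_\iota$ is free abelian on the same generators.
Take the faces $\C[x_\iota^{\pm1}]$ and $\C[y_\iota^{\pm1}]$, both acting by left multiplication on $\X_\iota=\C G_\iota$ with its canonical trace.

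Then $\X$ has an orthonormal basis $\Sigma$ consisting of the finite sequences of non-trivial group elements in which neighbouring entries have distinct colours, and $\xi$ is the empty sequence.
A non-trivial power of $x_\iota$ multiplies the first entry on the left if that entry has colour $\iota$, deleting it if the result is trivial; otherwise it is inserted as a new first entry.
Powers of $y_\iota$ act in the same way at the other end, again multiplying on the left.
(Compare the double-ended queues of \cite{MN}.)

Put $w=(x_ky_k)^{M+1}$, and choose
\[v=(\alpha_p,\ldots,\alpha_1,w,\beta_1,\ldots,\beta_q)\in\Sigma,\qquad p,q\geq2,\]
where each $\alpha_h$ is one of the generators $x_\iota$, each $\beta_h$ is one of the $y_\iota$, $\alpha_p=x_i$, and $\beta_q=y_j$.
Let $v^-$ be $v$ without its two end entries.
Let $Z\subset\Sigma$ consist of the sequences having $v$ as a block of consecutive entries, let $P$ be the projection onto the span of $Z$, and set $D=1-2P$.
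A left letter can create or destroy an occurrence of $v$ only at the entry $\alpha_p$, and a right letter only at $\beta_q$.
Therefore $D$ commutes with left letters of colour other than $i$, and with right letters of colour other than $j$.

Suppressing $\pi$, define a $*$-representation $u\mapsto u'$ of $\cU$ by
\[a'=DaD\quad\text{for left letters},\qquad b'=b\quad\text{for right letters}.\]
The images of the faces form the \emph{twisted family}, with state $\varphi(u)=\langle u'\xi,\xi\rangle$.
Monochromatic words applied to $\xi$ only produce sequences of length at most one.
So the distribution of each pair is unchanged, and $\varphi_0(u)=\langle u\xi,\xi\rangle$.

The twisted family is not bi-free.
Indeed, $g=\alpha_{p-1}\cdots\alpha_1\beta_{q-1}\cdots\beta_1w$ satisfies $g'\xi=g\xi=v^-$, and $y_j^{-1}x_i^{-1}y_jx_i$ moves $v^-$ around the square
\[v^-\longrightarrow(x_i,v^-)\longrightarrow v\longrightarrow(v^-,y_j)\longrightarrow v^-.\]
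Only the third step acquires a sign.
Hence $g^*y_j^{-1}x_i^{-1}y_jx_ig$ has moment $-1$ under $\varphi$ and $1$ under $\varphi_0$.

\subsection{The words which detect the twist.}
Throughout this subsection, $z=z_1\cdots z_n$ is a $\chi$-centred word in the twisted family with $\varphi(z)\neq0$; recall that $\varphi_0(z)=0$.

\begin{lem}
\label{lem:cut}
There are indices $s\leq t$ such that, with $\eta=z_{t+1}\cdots z_n\xi$ and $\zeta_c=(z_1\cdots z_c)^*\xi$:
\begin{enumerate}
\item $z'_{t+1}\cdots z'_n\xi=\eta$, and $(z'_1\cdots z'_c)^*\xi=\zeta_c$ for $0\leq c<s$;
\item each of $\eta$ and $\zeta_{s-1}$ has in its support a sequence with the block $v^-$; and
\item both $\ell_i$ and $r_j$ occur among the types of $z_s,\ldots,z_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be largest with $Pz_t\cdots z_n\xi\neq0$, and let $s$ be smallest with $P\zeta_s\neq0$.
If $P$ kills both a vector and its image under a letter, then the twisted letter gives the same image.
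This proves (1).
It also shows that $s$ and $t$ exist and that $s\leq t$, since otherwise $\varphi(z)=\varphi_0(z)$.
A letter affects only one end of a sequence, which gives (2).

By (1), $\varphi(z)=\langle z'_s\cdots z'_t\eta,\zeta_{s-1}\rangle$.
If $\ell_i$ did not occur, then $z'_s\cdots z'_t=z_s\cdots z_t$.
If $r_j$ did not occur, then $z'_s\cdots z'_t=Dz_s\cdots z_tD$.
As $D$ fixes $\eta$ and $\zeta_{s-1}$, either would give $\varphi(z)=\varphi_0(z)$.
\end{proof}

Say that a sequence is \emph{read from} a word $u$ if it arises as follows: for each interval $J$ of $u$ choose a group element in the support of $u_J$, non-trivial if $J$ is inner, list these in $\chi$-order, and discard trivial ones.
If a sequence with the block $v^-$ is read from $u$, then $u$ has consecutive intervals with the colours of $v^-$.
The interval supplying $w$ is inner and two-sided.
In the free case its pattern contains $(\ell_kr_k)^{M+1}$, because free reduction can only merge or delete syllables.

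The set $\{t+1,\ldots,n\}$ is consecutive in the $\chi$-order, so the inner intervals of $z_{t+1}\cdots z_n$ are intervals of $z$.
By Lemma~\ref{lem:tensor}, every sequence in the support of $\eta$ is read from $z_{t+1}\cdots z_n$.
Hence $z$ has a two-sided interval $J_0$, and it is an inner interval of this suffix.

The vectors $\zeta_c$ need more care, as the adjoint of a $\chi$-centred word need not be $\chi$-centred.
Fix $c<s$.
The set $\{1,\ldots,c\}$ misses $J_0$, so it is partitioned by its non-empty intersections $A_1,\ldots,A_e$ with left intervals of $z$ and $B_1,\ldots,B_f$ with right intervals, each list being in order of position.
All of these except possibly $A_e$ and $B_f$ are whole intervals of $z$.
Let $u_h$ be the word $z_c^*\cdots z_1^*$ with the letters in $A_1,\ldots,A_h,B_1,\ldots,B_h$ deleted.

\begin{lem}
\label{lem:read}
Every sequence in the support of $\zeta_c$ is read from some $u_h$ with $h=0$ or $h<\min(e,f)$.
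\end{lem}

\begin{proof}
In $\chi$-order, the intervals of $u_h$ are $A_e,\ldots,A_{h+1},B_{h+1},\ldots,B_f$, except that $A_{h+1}$ and $B_{h+1}$ merge into a single interval $K$ if they have the same colour.
All inner intervals other than $K$ are centred.
If there is no such $K$, or if it is not inner, Lemma~\ref{lem:tensor} shows that $u_h\xi$ is supported on sequences read from $u_h$.

Otherwise $h+1<\min(e,f)$.
Let $\lambda=\varphi((u_h)_K)$, and subtract $\lambda(1,\ldots,1)$ from the tuple filling $K$, as a formal linear combination of tuples.
The second part of Lemma~\ref{lem:tensor} shows that $u_h\xi-\lambda u_{h+1}\xi$ is supported on sequences read from $u_h$.
Now iterate, starting from $\zeta_c=u_0\xi$.
\end{proof}

\begin{lem}
\label{lem:count}
Besides $J_0$, the word $z$ has a compound left interval and a compound right interval.
In the free case it has at least five compound intervals, three of which have more than $M$ letters.
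\end{lem}

\begin{proof}
Suppose that $0\leq c<s$, and that every left letter outside $J_0$ in a position greater than $c$ is an interval by itself.
We claim that
\[\delta_c=z'_{c+1}\cdots z'_t\eta-z_{c+1}\cdots z_t\eta\]
is supported on sequences having an entry in the coset $\langle y_k\rangle w$ in a position other than the first.

Expand $\eta$ in the basis $\Sigma$ and the letters $z_t,\ldots,z_{c+1}$ in powers of the generators, so that each term describes a path in $\Sigma$.
The left letters involved are centred, so they contribute only non-trivial powers, and successive ones have distinct colours.
Along the path, the first entry always has the colour of the most recently applied left letter and is not a power of any $y_\iota$.
This holds initially, since the first interval of $z_{t+1}\cdots z_n$ is a single centred left letter.
Right letters preserve it, since they can only multiply that entry by a power of $y_\iota$.
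Consequently each left letter inserts a new first entry, and also preserves it.
A path which avoids $Z$ contributes nothing to $\delta_c$.
A path which meets $Z$ has at that moment an entry $w$ which is not the first, and afterwards this entry can only be multiplied on the left by powers of $y_k$.
The claim follows.

By Lemma~\ref{lem:cut}(1),
\begin{equation}
\label{eq:pair}
\langle\delta_c,\zeta_c\rangle=\varphi(z)-\varphi_0(z)\neq0.
\end{equation}
If there were no compound left interval, the claim with $c=0$ would contradict \eqref{eq:pair}, as $\zeta_0=\xi$.
The same argument applies on the right.

Now assume that we are in the free case.
By Lemma~\ref{lem:cut}(2) and Lemma~\ref{lem:read} with $c=s-1$, some $u_h$ has an inner interval $A_{h+1}\cup B_{h+1}$ whose pattern contains $(\ell_kr_k)^{M+1}$.
Since it is inner, $A_{h+1}$ and $B_{h+1}$ are whole intervals of $z$.
Together with $J_0$, they give three intervals with more than $M$ letters.

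Suppose that $A=A_{h+1}$ were the only compound left interval.
Then the claim applies with $c=\max A<s$.
For this new value of $c$, the set $A$ lies in the first interval of each word in Lemma~\ref{lem:read}, and every other interval of such a word has at most one left letter.
So in any sequence in the support of $\zeta_c$, every entry after the first has at most one $x$-syllable.
Elements of $\langle y_k\rangle w$ have $M+1\geq2$ such syllables, so $\delta_c\perp\zeta_c$, contradicting \eqref{eq:pair}.
There are therefore two compound left intervals, and symmetrically two compound right intervals.
\end{proof}

\begin{lem}
\label{lem:pattern}
In the free case, the pattern of $z$ contains
\[(r_k\ell_k)^M\,\overline\sigma\,\omega\,\tau\,(\ell_kr_k)^M,\]
where $\omega$ is $\ell_ir_j$ or $r_j\ell_i$, the bar denotes reversal, and $\sigma$ and $\tau$ are shuffles of the patterns of $\alpha_{p-1}\cdots\alpha_1$ and $\beta_{q-1}\cdots\beta_1$.
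\end{lem}

\begin{proof}
Suppose that a sequence with the block $v^-$ is read from a word $u$, and let $K$ be the interval supplying $w$.
Choosing one letter from the interval supplying each other entry of $v^-$ gives a shuffle of the stated kind.
Every chosen left letter stands before all left letters of $K$, and likewise on the right.
Hence the letters of $K$ standing before the last chosen letter all belong to one side.
Since $K$ contains $(\ell_kr_k)^{M+1}$, the shuffle is followed by a copy of $(\ell_kr_k)^M$.

Apply this to $z_{t+1}\cdots z_n$, and to the subword of $(z_1\cdots z_{s-1})^*$ given by Lemma~\ref{lem:read}.
Lemma~\ref{lem:cut}(3) supplies $\omega$.
\end{proof}

\subsection{The classification.}
\begin{thm}
\label{thm:sizes}
Let $d_1\geq d_2\geq\cdots$ take values in $\{1,2,\ldots,\infty\}$.
Let $\cS$ consist of the patterns whose $h$-th largest interval has at most $d_h$ letters for every $h$.
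Then $\cS$ is a test if and only if $d_3=\infty$ and $d_5\geq2$.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:five}.
If $d_3<\infty$, take the twisted family in the free case with $M=d_3$; if $d_5=1$, take it with $M=1$.
By Lemma~\ref{lem:count} it has vaccine on $\cS$, but it is not bi-free.
\end{proof}

\begin{thm}
\label{thm:class}
Let $\cS$ be any set of patterns, and let $\cS^\downarrow$ be the set of their subsequences.
The following are equivalent:
\begin{enumerate}
\item every self-adjoint family with $\varphi=\varphi_0$ on all words with pattern in $\cS$ is bi-free;
\item $\cS^\downarrow$ is a test;
\item for every $k\in\I$, the set $\cS^\downarrow$ includes one of the four classes \eqref{eq:four}.
\end{enumerate}
\end{thm}

\begin{proof}
Letters may equal $1$, so agreement on $\cS$ is the same as agreement on $\cS^\downarrow$.
Thus (1) and (2) are equivalent by Lemma~\ref{lem:hered}, and (3) implies (2) by Lemma~\ref{lem:suff}.

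Suppose that (3) fails at $k$.
From each class choose a pattern outside $\cS^\downarrow$, together with a factorisation as in \eqref{eq:four}.
Let $r_j$ and $\ell_i$ be the middle types of the third and fourth patterns, chosen arbitrarily if absent.
Let $M\geq1$ bound the lengths of all the end blocks.
Choose a non-empty $U\in\sL$ containing each $\sL$-factor of the four patterns and its reversal, and choose $V\in\sR$ likewise.
As there are at least two colours, we can choose $v$ so that the patterns of $\alpha_{p-1}\cdots\alpha_1$ and $\beta_{q-1}\cdots\beta_1$ contain $UU$ and $VV$, respectively.

Let $z$ be a $\chi$-centred word with $\varphi(z)\neq0$ in the resulting twisted family, taken in the free case.
Every shuffle of $UU$ and $VV$ contains $UV$ or $VU$, since whichever first copy ends earlier precedes the second copy of the other string.
So in Lemma~\ref{lem:pattern}, the pattern $\overline\sigma\omega\tau$ contains one of
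\[\overline U\,\overline V\,U\,V,\qquad
\overline V\,\overline U\,V\,U,\qquad
\overline V\,\overline U\,r_j\,U\,V,\qquad
\overline U\,\overline V\,\ell_i\,V\,U.\]
Both $(r_k\ell_k)^M$ and $(\ell_kr_k)^M$ contain every member of $\sW_k$ of length at most $M$.
Hence the pattern of $z$ contains one of the four chosen patterns, and so is not in $\cS^\downarrow$.
The twisted family therefore has vaccine on $\cS^\downarrow$, and (2) fails.
\end{proof}

\subsection{Other hypotheses on the faces.}
Commutation relations between left and right faces are often known in advance.
Their effect on the number of compound intervals is as follows.

\begin{prop}
Consider self-adjoint families with $[\A_\ell^{(\iota)},\A_r^{(\iota')}]=0$ for (a) all $\iota\neq\iota'$, (b) all $\iota=\iota'$, or (c) all $\iota,\iota'$.
The least $m$ such that vaccine on patterns with at most $m$ compound intervals implies bi-freeness is $5$ in case (a), $3$ in case (b), and $1$ in case (c).
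\end{prop}

\begin{proof}
If a left and a right letter commute, and one of them commutes with $D$, then they still commute after twisting.
So the twisted family satisfies (a) in the free case with $i=j$, and (b) in the abelian case with $i\neq j$.
Lemma~\ref{lem:count} gives the lower bounds $5$ and $3$, and Theorem~\ref{thm:five} completes case (a).

In cases (b) and (c), we have $\pi([\ba,\bb])=0$ for all left words $\ba$ and right words $\bb$.
If all these commutators lie in $\N$, then $\N+\spn\{\ba\bb\}=\N+\spn\{\bb\ba\}$ is a left ideal containing $1$, so bi-freeness follows from $\varphi=\varphi_0$ on $\sL\sR$.
In case (c) the commutators lie in $\N$ automatically, and reduced patterns in $\sL\sR$ have at most one compound interval.
In case (b) they lie in $\N$ by \eqref{eq:cs} once $\varphi=\varphi_0$ on $\sL\sR\sL\sR\cup\sR\sL\sR\sL$.
Reduced patterns in this set have at most three compound intervals, as the four strings have three junctions in the $\chi$-order.
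Lemma~\ref{lem:hered} now gives both upper bounds.

For the lower bound in case (c), take the direct product of the free groups on $\{x_\iota\}$ and on $\{y_\iota\}$, with faces $\C[x_\iota^{\pm1}]$ and $\C[y_\iota^{\pm1}]$ and canonical trace $\operatorname{tr}$.
For two colours $1$ and $2$, put $g=x_1y_1x_2y_2$ and
\[\varphi(u)=\tfrac12\operatorname{tr}\bigl((1+g)^*u(1+g)\bigr).\]
This state vanishes on all group elements except $1$ and $g^{\pm1}$.
A $\chi$-centred word without compound intervals is a combination of non-trivial group elements whose $x$-part and $y$-part do not end in the same colour, so it has moment zero.
However, the $\chi$-centred word $x_1y_1x_2y_2$ has moment $\frac12$.
\end{proof}

Theorem~\ref{thm:vaccine} does not require the faces to be self-adjoint.
In that generality, none of its conditions can be omitted except for a trivial reason.

\begin{prop}
Vaccine on $\cS$ implies bi-freeness for all families, self-adjoint or not, if and only if every reduced pattern with more than one colour is obtained from a member of $\cS$ by deleting letters without emptying any interval.
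In particular, no bound on the number of compound intervals suffices.
\end{prop}

\begin{proof}
If the condition holds, fill the deleted positions with $1$.
This preserves $\chi$-centredness, so vaccine holds in full and Theorem~\ref{thm:vaccine} applies.

Suppose that it fails for the reduced pattern $\theta_1\cdots\theta_n$.
On a space with basis $e_0,\ldots,e_n$, define for each type $\theta$ the operator $T_\theta$ which sends $e_h$ to $e_{h-1}$ if $\theta_h=\theta$ and kills the other basis vectors.
Then $T_\theta^2=0$, and we take $\C1+\C T_\theta$ as the face of type $\theta$.
Let $f$ be the sum of the $e_0$- and $e_n$-coordinates, and put $\varphi(T)=f(Te_n)$.
This is a vector state for any inner product making $e_n$ a unit vector orthogonal to $\ker f$.

A non-empty product of the $T_\theta$ has moment $1$ if its pattern is $\theta_1\cdots\theta_n$, and $0$ otherwise.
The moment of a monochromatic word is therefore the product of the constant terms of its letters.
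So a $\chi$-centred word has a letter with zero constant term in each interval.
Its moment can be non-zero only if its pattern contains a copy of $\theta_1\cdots\theta_n$ meeting every interval.
Thus vaccine holds on $\cS$, but fails for $T_{\theta_1}\cdots T_{\theta_n}$.
The last assertion holds because the permitted deletions cannot increase the number of compound intervals.
\end{proof}

\begin{rem}
For self-adjoint faces, Theorems~\ref{thm:sizes} and~\ref{thm:class} classify the tests defined by interval sizes and the hereditary tests.
For an arbitrary set $\cS$, condition (3) of Theorem~\ref{thm:class} is still necessary for $\cS$ to be a test, but we do not give a criterion for vaccine on $\cS$ alone.
\end{rem}

\end{document}
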